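\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\pe}{{\mathrm{pro\acute{e}t}}}
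\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\wh}{\widehat}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}

\title{De Rham period sheaves via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Li proved that Scholze's period sheaves $\BB_\dR^+$ and $\cO\BB_\dR^+$ are Hodge-completed analytic derived de Rham complexes. We give a short proof which uses no coordinates, no crystalline theory and no prior knowledge of the structure of $\cO\BB_\dR^+$. It rests on the fact that the surjection along which Scholze completes is, modulo one non-zero-divisor, a base change of the diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The period ring $B_\dR^+$ has two rather different descriptions. Fontaine \cite{Fon94} obtains it by completing $\Ainf[1/p]$ along the kernel of $\theta$. Beilinson \cite[Section 1.5]{Bei12} obtains it from Illusie's derived de Rham complex of $\overline{\mathbb{Z}}_p/\mathbb{Z}_p$, and Bhatt \cite[Proposition 9.9]{Bha12b} treats $A_{\mathrm{crys}}$ in the same spirit.

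Let $k$ be a complete discretely valued extension of $\mathbb{Q}_p$ with perfect residue field $\kappa$. On the pro-\'etale site of a smooth rigid space over $k$, Scholze \cite{Sch13,Sch16} defines sheaves $\BB_\dR^+$ and $\cO\BB_\dR^+$ in the manner of Fontaine. The main theorem of Guo and Li \cite{GL21} describes them in the manner of Beilinson.

\begin{theorem}[{\cite[Theorem 1.1]{GL21}; see Theorem~\ref{main} for the full statement}]\label{intro main}
For every smooth rigid space $X$ over $k$ there are natural isomorphisms of filtered algebras
\[
\BB_\dR^+\cong\wh\dR^\an_{X_\pe/k}
\qquad\text{and}\qquad
\cO\BB_\dR^+\cong\wh\dR^\an_{X_\pe/X}.
\]
\end{theorem}

The proof in \cite{GL21} computes the two sides separately and then matches the answers. On the right it uses Bhatt's comparison of derived de Rham complexes with divided power envelopes, the Gabber--Ramero theory of the analytic cotangent complex, and a derived Katz--Oda filtration. On the left it uses Scholze's description of $\cO\BB_\dR^+$ in a toric chart \cite[Proposition 6.10 and Corollary 6.14]{Sch13}. Each side yields a version of Faltings' extension, and the two are identified by a calculation on the perfectoid torus.

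The proof given here needs none of these ingredients. Put $W=W(\kappa)$. Let $R$ be a flat $W$-algebra topologically of finite type, let $(B,B^+)$ be perfectoid, and let $R\to B^+$ be a ring map. Scholze's construction starts from the surjection
\[
\theta\colon P=R\hot_W\Ainf(B^+)\longrightarrow B^+.
\]
We show that the analytic derived de Rham complex is also an algebraic invariant of this surjection.

\begin{theorem}[{see Theorem~\ref{algebraization}}]\label{intro alg}
There are natural isomorphisms $\dR^\an_{B^+/R}/\Fil^n\cong\dR_{B^+/P}/\Fil^n$ for all $n$, with no $p$-adic completion on the right. No smoothness of $R$ or $R[1/p]$ is required.
\end{theorem}

The main observation is that, modulo a generator $\xi$ of $\ker(\Ainf(B^+)\to B^+)$, the map $\theta$ is a Tor-independent base change of the diagonal $R\hot_WR\to R$. We use this twice. First, the diagonal is a surjection of Noetherian rings, which makes $p$-completion unnecessary. Second, if $R[1/p]$ is smooth, then the diagonal becomes a regular immersion after inverting $p$. An elementary lemma in characteristic $0$ then identifies $(\dR_{B^+/P}/\Fil^n)[1/p]$ with $P[1/p]/(\ker\theta)^n$, and the limit over $n$ is Scholze's ring by definition. Faltings' extension and the local structure of $\cO\BB_\dR^+$ come out as by-products.

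Several ideas are taken from earlier work. Replacing the base $R$ by $P$ is Bhatt's method \cite[Corollary 3.8 and Proposition 9.9]{Bha12b}, and Guo and Li apply it to smooth formal schemes over $W$ \cite[Section 3.3]{GL21}. Pseudo-coherence is used to control completions in \cite[Chapter 7]{GR03} and in \cite{GL21}. The lemma in characteristic $0$ is essentially Illusie's \cite[VIII.2.2]{Ill72}, see also \cite[Example 4.5]{Bha12a}. We include a proof, which reduces to the first graded piece as in \cite{Bei12,GL21}. Related descriptions of $\cO\BB_\dR^+$, through de Rham stacks and formal completions of analytic stacks, appear in \cite[Section 2.10]{Jia26} and \cite{ALRS26}; we do not use them. The Gauss--Manin description of the Poincar\'e sequence and the crystalline comparison are separate results of \cite{GL21} and are not treated here.

Section~\ref{notation} lists the standard facts that we quote. Section~\ref{integral} proves Theorem~\ref{intro alg}, and Section~\ref{rational} deduces Theorem~\ref{intro main}. From \cite{GL21} we take only definitions.

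\section{Notation and Conventions}\label{notation}

\subsection{Notation}
We keep $k$, $\kappa$ and $W$ as above and put $k_0=W[1/p]$, so that $k/k_0$ is finite. The symbol $\hot_W$ denotes the $p$-adically completed tensor product.

A \emph{model} is a $p$-torsion-free quotient of some $W\langle T_1,\dots,T_m\rangle$. Models are Noetherian and $p$-adically complete. If $A$ is a smooth $k_0$-affinoid algebra, then $A^+=A^\circ$ is a model. Indeed $A$ is reduced, so $A^\circ$ is bounded \cite[6.2.4, Theorem 1]{BGR84}. Writing $A=R[1/p]$ for a model $R$, we get $R\subset A^\circ\subset p^{-N}R$ for some $N$, so $A^\circ$ is finite over $R$.

We write $\Omega_A$ for the module of continuous differentials $J/J^2$, where $J=\ker(A\hot_{k_0}A\to A)$. If $A\to A'$ is \'etale, then $\Omega_{A'}=A'\otimes_A\Omega_A$ \cite[Section 1.6]{Hub96}.

A \emph{perfectoid pair} $(B,B^+)$ is a perfectoid affinoid algebra over a perfectoid field of characteristic $0$, equipped with a map $W\to B^+$. The ring $B^{\flat+}=\varprojlim_{x\mapsto x^p}B^+/p$ is a perfect $\kappa$-algebra, and $\Ainf(B^+)=W(B^{\flat+})$. Fontaine's map $\theta\colon\Ainf(B^+)\to B^+$ is a surjection of $W$-algebras. Its kernel is generated by a non-zero-divisor $\xi$, which remains a generator under any map of perfectoid pairs \cite[Lemma 6.3]{Sch13}. We put $B^+(1)=(\xi)/(\xi^2)$, a free $B^+$-module of rank one, and $B(1)=B^+(1)[1/p]$.

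\subsection{Cotangent complexes}
We use the following standard properties.
\begin{enumerate}
\item[(L1)] Ring maps $T\to T'\to C$ give a natural triangle $C\Lot_{T'}\LL_{T'/T}\to\LL_{C/T}\to\LL_{C/T'}$ \cite[II.2.1.2]{Ill71}.
\item[(L2)] If $C'=C\Lot_TT'$ is concentrated in degree $0$, then $\LL_{C'/T'}\cong C'\Lot_C\LL_{C/T}$ \cite[II.2.2.1]{Ill71}.
\item[(L3)] If $T$ is Noetherian and $C$ is of finite type over $T$, then $\LL_{C/T}$ is pseudo-coherent \cite[II.2.3.7]{Ill71}.
\item[(L4)] If $C=T/J$ with $J$ locally generated by a regular sequence, then $J/J^2$ is finite projective over $C$ and $\LL_{C/T}\cong J/J^2[1]$ \cite[III.3.2.4]{Ill71}.
\end{enumerate}

Here \emph{pseudo-coherent} means quasi-isomorphic to a bounded above complex of finite free modules. This property is stable under extensions and derived base change. For complexes in degrees $\le0$ it is also stable under $\rmL\wedge^i$, since such a complex comes from a simplicial module with finite free terms. Over a $p$-adically complete ring, a pseudo-coherent complex is derived $p$-complete, being a complex of complete modules. A map of complexes becomes an isomorphism after derived $p$-completion if and only if it does so after $\Lot_{\mathbb{Z}}\mathbb{F}_p$.

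\subsection{Derived de Rham complexes}
For a ring map $T\to C$, choose a simplicial resolution $Q_\bullet\to C$ by polynomial $T$-algebras. The derived de Rham complex $\dR_{C/T}$ is the direct sum totalization of $\Omega^*_{Q_\bullet/T}$, with the shuffle product and the Hodge filtration \cite[VIII.2.1]{Ill72}. Up to filtered quasi-isomorphism this $T$-algebra does not depend on $Q_\bullet$, and
\[
\Gr^i\dR_{C/T}\cong(\rmL\wedge^i\LL_{C/T})[-i].
\]
Its formation commutes with inverting $p$. We write $\dR^\an_{C/T}$ for its derived $p$-completion as a filtered object.

\subsection{Sheaves and hypersheaves}\label{sheaves}
Let $X$ be a smooth rigid space over $k$. As in \cite[Section 4.3]{GL21}, fix a perfectoid field $K$ which is the completion of an algebraic extension of $k$ and contains all $p$-power roots of unity. Let $X_\pe^\omega\subset X_\pe$ consist of the affinoid perfectoid objects $U=\Spa(B,B^+)$ over $K$ whose image lies in an affinoid open of $X$. These objects form a basis, and
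\begin{equation}\label{acyclic}
\mathrm{R}\Gamma(U,\wh\cO_X)=B
\end{equation}
by \cite[Proposition 4.8 and Lemma 4.10]{Sch13}.

A \emph{hypersheaf} is a presheaf with values in the derived $\infty$-category which satisfies descent for hypercovers. Hypersheaves are closed under retracts, extensions and limits. A hypersheaf $F$ on $X_\pe^\omega$ extends uniquely to one on $X_\pe$, called its \emph{unfolding}, which we may view as a complex of sheaves \cite[Corollary 2.1.2.3]{Lur18}. The $j$-th cohomology sheaf of this complex is the sheafification of $U\mapsto\rmH^j(F(U))$. In particular, if $F$ takes values in degree $0$, then it is an ordinary sheaf on $X_\pe^\omega$, and its unfolding is the corresponding ordinary sheaf on $X_\pe$.

\section{Integral theory}\label{integral}

In this section we fix a model $R$, a perfectoid pair $(B,B^+)$ and a $W$-algebra map $R\to B^+$. All constructions are natural in these data.

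\subsection{Affine construction}
Put $P=R\hot_W\Ainf(B^+)$, and let $\theta\colon P\to B^+$ be the product of the given map and Fontaine's map. The ring $P$ is $p$-torsion-free, being the completion of a flat $W$-algebra.

\begin{lemma}\label{change of base}
The natural map $\dR^\an_{B^+/R}/\Fil^n\to\dR^\an_{B^+/P}/\Fil^n$ is an isomorphism for every $n$.
\end{lemma}

\begin{proof}
Since $\kappa$ and $B^{\flat+}$ are perfect, Frobenius acts invertibly on $\LL_{B^{\flat+}/\kappa}$. It also acts by zero, as $d(x^p)=0$. Hence $\LL_{B^{\flat+}/\kappa}=0$. We have $P/p=R/p\otimes_\kappa B^{\flat+}$, so (L2) gives
\[
\LL_{P/R}\Lot_{\mathbb{Z}}\mathbb{F}_p\cong\LL_{(P/p)/(R/p)}=0.
\]
By (L1), the map $\LL_{B^+/R}\to\LL_{B^+/P}$ is an isomorphism after derived base change to $B^+/p$. The same then holds for its derived wedge powers, which commute with base change. So the map in the statement is an isomorphism on each of the finitely many graded pieces.
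\end{proof}

\subsection{Base change of the diagonal}
Put $E=R\hot_WR$ and $\overline P=R\hot_WB^+$. The ring $E$ is a model, and we regard $R$ as an $E$-algebra by multiplication. Applying $R\to B^+$ to the second factor gives a map $E\to\overline P$.

\begin{lemma}\label{diagonal}
The element $\xi$ is a non-zero-divisor in $P$, and $P/\xi=\overline P$. Moreover the multiplication map $R\Lot_E\overline P\to B^+$ is an isomorphism.
\end{lemma}

\begin{proof}
Tensor $0\to\Ainf(B^+)\xrightarrow{\xi}\Ainf(B^+)\to B^+\to0$ over $W$ with $R$. The result is an exact sequence of $p$-torsion-free modules, so it stays exact after $p$-adic completion. This proves the first assertion.

Since $E$ is Noetherian, $R$ is pseudo-coherent over $E$. Thus $R\Lot_E\overline P$ is pseudo-coherent over $\overline P$, hence derived $p$-complete, and the second assertion may be checked modulo $p$. The ring $E/p=R/p\otimes_\kappa R/p$ is free over its second factor, so $\overline P/p=E/p\Lot_{R/p}B^+/p$. Therefore
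\[
R/p\Lot_{E/p}\overline P/p=R/p\Lot_{R/p}B^+/p=B^+/p.\qedhere
\]
\end{proof}

Apply (L1) to $P\to\overline P\to B^+$. By Lemma~\ref{diagonal}, the first term of the triangle is computed by (L4) and the third by (L2). We obtain a natural triangle
\begin{equation}\label{triangle}
B^+(1)[1]\longrightarrow\LL_{B^+/P}\longrightarrow B^+\Lot_R\LL_{R/E}.
\end{equation}

\begin{theorem}\label{algebraization}
For every $n$, the natural maps of filtered algebras
\[
\dR^\an_{B^+/R}/\Fil^n\longrightarrow\dR^\an_{B^+/P}/\Fil^n\longleftarrow\dR_{B^+/P}/\Fil^n
\]
are isomorphisms.
\end{theorem}

\begin{proof}
The first map is treated in Lemma~\ref{change of base}. By (L3) and \eqref{triangle}, the complex $\LL_{B^+/P}$ is pseudo-coherent over $B^+$. Hence every $\Gr^i\dR_{B^+/P}$ is pseudo-coherent over $B^+$, and so is already derived $p$-complete. This handles the second map.
\end{proof}

\section{Rational theory}\label{rational}

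\subsection{Surjections in characteristic zero}

\begin{lemma}\label{char zero}
Let $T\to C$ be a surjection of $\mathbb{Q}$-algebras with kernel $I$. Suppose that $\LL_{C/T}\cong M[1]$ for a finite projective $C$-module $M$. Then $\dR_{C/T}/\Fil^n$ is concentrated in degree $0$, and its $T$-algebra structure induces an isomorphism
\[
T/I^n\xrightarrow{\ \sim\ }\dR_{C/T}/\Fil^n
\]
for every $n$. The limit $D=\varprojlim_n\dR_{C/T}/\Fil^n$ satisfies $\Gr^*D=\Sym^*_CM$ and $\Fil^nD=(\Fil^1D)^n$.
\end{lemma}

\begin{proof}
Since $T\to C$ is surjective, we can choose the resolution $Q_\bullet$ with $Q_0=T$. The simplicial module $N_\bullet=C\otimes_{Q_\bullet}\Omega^1_{Q_\bullet/T}$ represents $M[1]$. By the Eilenberg--Zilber theorem, the shuffle map identifies $M[1]^{\otimes i}$ with $N_\bullet^{\otimes i}$, equivariantly for the symmetric group. Taking sign-coinvariants, which is exact over $\mathbb{Q}$, identifies $(\Sym^iM)[i]$ with $\wedge^iN_\bullet$. In other words, $\Gr^i\dR_{C/T}$ lies in degree $0$, and multiplication identifies it with $\Sym^iM$.

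Thus $D$ is an ordinary complete filtered $T$-algebra with $\Gr^*D=\Sym^*_CM$. The map $T\to D$ sends $I$ into $\Fil^1$, hence $I^i$ into $\Fil^i$. We claim that the induced map $\phi\colon I/I^2\to\Gr^1D=M$ is bijective.

As $N_0=0$, we have $M=\coker(N_2\to N_1)$, which is generated by the classes $[dq]$ for $q\in Q_1$. The map $\partial=\partial_0-\partial_1\colon Q_1\to T$ has image $I$. In the total complex, the boundary of $q\in Q_1$ is $\partial q-dq$, so $\phi(\partial q)=[dq]$. On the other hand, the identity
\[
\partial(qq')=\partial_0(q)\,\partial(q')+\partial_1(q')\,\partial(q)
\]
shows that $\partial\colon Q_1\to I/I^2$ is a $T$-derivation. The corresponding map $N_1\to I/I^2$ kills the image of $N_2$, because $\partial\circ(\partial_0-\partial_1+\partial_2)=0$. It therefore defines a map $M\to I/I^2$ with $[dq]\mapsto\partial q$, and this is inverse to $\phi$.

Now consider
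\[
\Sym^i_C(I/I^2)\longrightarrow I^i/I^{i+1}\longrightarrow\Gr^iD=\Sym^i_CM.
\]
The first map is surjective, and the composite is the isomorphism $\Sym^i\phi$. So both maps are isomorphisms, and $T/I^n\cong D/\Fil^n$ follows by induction on $n$.

Finally, lift finitely many generators of $M$ to $\Fil^1D$. The monomials of degree $n$ in these lifts generate the ideal $\Gr^{\ge n}D$ of $\Gr^*D$. By completeness they generate the ideal $\Fil^nD$.
\end{proof}

\subsection{Affinoid construction}
Let $A$ be a smooth $k_0$-affinoid algebra, and let $(A,A^+)\to(B,B^+)$ be a map over $k_0$ to a perfectoid pair. Every smooth $k$-affinoid algebra is allowed here, as is $A=k_0$. We apply Section~\ref{integral} to the model $R=A^+$.

\begin{construction}
The complex $\wh\dR^\an_{B/A}$ of \cite[Section 4.1]{GL21} is the Hodge completion of the colimit of $\dR^\an_{B_0/A_0}[1/p]$ over compatible rings of definition $A_0\subset A^+$ and $B_0\subset B^+$. Since $A^+$ and $B^+$ are bounded, $(A^+,B^+)$ is the final such pair, and
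\[
\wh\dR^\an_{B/A}=\mathrm{R}\varprojlim_n\,\bigl(\dR^\an_{B^+/A^+}/\Fil^n\bigr)[1/p].
\]
The ring used by Scholze \cite[part (3)]{Sch16} is
\[
\cO B_\dR^+(B/A)=\varprojlim_nP[1/p]/(\ker\theta)^n,
\qquad P=A^+\hot_W\Ainf(B^+),
\]
filtered by the powers of the kernel of its map to $B$. For $A=k_0$ we have $P=\Ainf(B^+)$, so this is Fontaine's ring $B_\dR^+(B)$.
\end{construction}

\begin{theorem}\label{affinoid}
There is an isomorphism of filtered $A$-algebras
\[
\cO B_\dR^+(B/A)\cong\wh\dR^\an_{B/A},
\]
natural in $(A,A^+)\to(B,B^+)$ and compatible with the maps to $B$. The associated graded algebra is $\Sym^*_BM$, where $M$ is finite projective and sits in a natural exact sequence
\begin{equation}\label{Faltings}
0\longrightarrow B(1)\longrightarrow M\longrightarrow B\otimes_A\Omega_A\longrightarrow0.
\end{equation}
\end{theorem}

\begin{proof}
The affinoid algebras $E[1/p]=A\hot_{k_0}A$ and $A$ are smooth, hence regular. So the kernel of $E[1/p]\to A$ is locally generated by a regular sequence. By (L4), $\LL_{R/E}[1/p]\cong\Omega_A[1]$ with $\Omega_A$ finite projective. Inverting $p$ in \eqref{triangle} now gives $\LL_{B/P[1/p]}\cong M[1]$, with $M$ as in \eqref{Faltings}. Theorem~\ref{algebraization} and Lemma~\ref{char zero} yield natural isomorphisms
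\[
\bigl(\dR^\an_{B^+/A^+}/\Fil^n\bigr)[1/p]\ \cong\ \dR_{B/P[1/p]}/\Fil^n\ \cong\ P[1/p]/(\ker\theta)^n.
\]
The transition maps in $n$ are surjective, so the derived limit is the ordinary one. The last sentence of Lemma~\ref{char zero} identifies the filtrations and the graded algebra.
\end{proof}

\begin{corollary}\label{etale}
Suppose that $(A,A^+)\to(B,B^+)$ maps to a second such morphism $(A',A'^+)\to(B',B'^+)$, with $A\to A'$ \'etale. Then
\[
B'\otimes_B\Gr^i\wh\dR^\an_{B/A}\xrightarrow{\ \sim\ }\Gr^i\wh\dR^\an_{B'/A'}
\]
for all $i$. In particular, if $(B',B'^+)=(B,B^+)$, then $\wh\dR^\an_{B/A}\to\wh\dR^\an_{B/A'}$ is a filtered isomorphism.
\end{corollary}

\begin{proof}
The outer terms of \eqref{Faltings} commute with this base change. Hence so do $M$ and its symmetric powers. The last assertion follows because both filtrations are complete.
\end{proof}

\subsection{Rational de Rham sheaves}
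Let $X$ be a smooth rigid space over $k$, and let $U=\Spa(B,B^+)\in X_\pe^\omega$. Consider the maps $U\to\Spa(A,A^+)$ in $X_\pe$ whose target is affinoid and \'etale over $X$. They form a cofiltered category, in which the terms of any affinoid pro-\'etale presentation of $U$ are cofinal. Define presheaves of filtered algebras on $X_\pe^\omega$ by
\[
\cD_k(U)=\wh\dR^\an_{B/k},
\qquad
\cD_X(U)=\colim_{U\to\Spa(A,A^+)}\wh\dR^\an_{B/A}.
\]
A map between spaces \'etale over $X$ is \'etale, so all transition maps are isomorphisms by Corollary~\ref{etale}. In particular $\cD_X(U)=\wh\dR^\an_{B/A}$ for any affinoid open $\Spa(A,A^+)\subset X$ containing the image of $U$.

By definition \cite[Section 4.3]{GL21}, $\wh\dR^\an_{X_\pe/k}$ and $\wh\dR^\an_{X_\pe/X}$ are the unfoldings of $\cD_k$ and $\cD_X$, filtered by the unfoldings of their Hodge filtrations. The following shows that these unfoldings exist.

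\begin{proposition}\label{descent}
Let $\cD$ be $\cD_k$ or $\cD_X$. For every $n\ge0$, the presheaf $\Fil^n\cD$ is a hypersheaf on $X_\pe^\omega$ with values in degree $0$.
\end{proposition}

\begin{proof}
The values lie in degree $0$ by Theorem~\ref{affinoid}. Fix $U=\Spa(B,B^+)$. On objects $U'=\Spa(B',B'^+)$ over $U$, Corollary~\ref{etale} gives $\Gr^i\cD(U')=B'\otimes_B\Gr^i\cD(U)$, and $\Gr^i\cD(U)$ is finite projective over $B$. So over $U$, the presheaf $\Gr^i\cD$ is a retract of a finite sum of copies of $U'\mapsto B'$. By \eqref{acyclic} it is a hypersheaf. Taking extensions and then a limit, so is $\Fil^n\cD=\mathrm{R}\varprojlim_m\Fil^n\cD/\Fil^m\cD$.
\end{proof}

\subsection{Comparing with Scholze's period sheaves}
The value of $\BB_\dR^+$ on $U=\Spa(B,B^+)\in X_\pe^\omega$ is $B_\dR^+(B)$ \cite[Theorem 6.5]{Sch13}. By definition \cite[part (3)]{Sch16}, $\cO\BB_\dR^+$ is the sheafification of
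\begin{equation}\label{presheaf}
U\longmapsto\colim_{U\to\Spa(A,A^+)}\cO B_\dR^+(B/A).
\end{equation}
Each of the two sheaves is filtered by the powers of the kernel of its map $\theta$ to $\wh\cO_X$.

\begin{theorem}\label{main}
Let $X$ be a smooth rigid space over $k$. On $X_\pe^\omega$ there are natural isomorphisms of sheaves of filtered algebras $\BB_\dR^+\cong\cD_k$ and $\cO\BB_\dR^+\cong\cD_X$. They unfold to filtered isomorphisms
\[
\BB_\dR^+\cong\wh\dR^\an_{X_\pe/k}
\qquad\text{and}\qquad
\cO\BB_\dR^+\cong\wh\dR^\an_{X_\pe/X}
\]
on $X_\pe$. In particular, the right-hand sides and all steps of their Hodge filtrations are sheaves in degree $0$. The two isomorphisms are compatible with each other and with the maps to $\wh\cO_X$, and the second is $\cO_X$-linear.
\end{theorem}

\begin{proof}
Theorem~\ref{affinoid} for $A=k_0$ and Corollary~\ref{etale} for $k_0\to k$ give
\[
B_\dR^+(B)\cong\wh\dR^\an_{B/k_0}\cong\wh\dR^\an_{B/k}=\cD_k(U).
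\]
Theorem~\ref{affinoid} also identifies the presheaf \eqref{presheaf} with $\cD_X$. In both cases $(\ker\theta)^n$ corresponds to $\Fil^n$ on each $U$. By Proposition~\ref{descent}, these presheaves and all steps of their filtrations are already sheaves on $X_\pe^\omega$, so sheafification does not change them there. By Section~\ref{sheaves}, their unfoldings are the corresponding ordinary sheaves on $X_\pe$. The compatibilities are those of Theorem~\ref{affinoid}, including its naturality for $k_0\to k\to A$.
\end{proof}

\begin{remark}
The second isomorphism is the one constructed by Guo and Li. Their map is induced by $A^+\to\dR^\an_{B^+/A^+}$ and by $\Ainf(B^+)\cong\dR^\an_{\Ainf(B^+)/W}\to\dR^\an_{B^+/A^+}$. By functoriality, composing these with $\dR^\an_{B^+/A^+}\to\dR^\an_{B^+/P}$ gives the two factors of the $P$-algebra structure, which is the map we used.
\end{remark}

\begin{remark}
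The local structure of $\cO\BB_\dR^+$ is now a consequence. Suppose that $\Omega_A$ is free, and choose $u_1,\dots,u_d\in\Fil^1\cO B_\dR^+(B/A)$ lifting a basis of $B\otimes_A\Omega_A$. By \eqref{Faltings}, the classes of $\xi,u_1,\dots,u_d$ form a basis of $M$. Give $B_\dR^+(B)[[X_1,\dots,X_d]]$ the $(\xi,X_1,\dots,X_d)$-adic filtration. Then the map
\[
B_\dR^+(B)[[X_1,\dots,X_d]]\longrightarrow\cO B_\dR^+(B/A),\qquad X_j\longmapsto u_j,
\]
is an isomorphism on graded pieces, hence an isomorphism; compare \cite[Proposition 6.10]{Sch13}.
\end{remark}

\begin{thebibliography}{ALRS26}

\bibitem[ALRS26]{ALRS26}
J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, 2026, arXiv:2610.27918.

\bibitem[Bei12]{Bei12}
A.~Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. \textbf{25} (2012), no.~3, 715--738.

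\bibitem[BGR84]{BGR84}
S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss., vol.~261, Springer, 1984.

\bibitem[Bha12a]{Bha12a}
B.~Bhatt, \emph{Completions and derived de Rham cohomology}, 2012, arXiv:1207.6193.

\bibitem[Bha12b]{Bha12b}
B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, 2012, arXiv:1204.6560.

\bibitem[Fon94]{Fon94}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[GL21]{GL21}
H.~Guo and S.~Li, \emph{Period sheaves via derived de Rham cohomology}, Compos. Math. \textbf{157} (2021), no.~11, 2377--2406. Numbering follows arXiv:2008.06143.

\bibitem[GR03]{GR03}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math., vol.~1800, Springer, 2003.

\bibitem[Hub96]{Hub96}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Math., E30, Vieweg, 1996.

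\bibitem[Ill71]{Ill71}
L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math., vol.~239, Springer, 1971.

\bibitem[Ill72]{Ill72}
L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math., vol.~283, Springer, 1972.

\bibitem[Jia26]{Jia26}
Y.~Jiang, \emph{Differential operators on locally analytic Shimura varieties}, 2026, arXiv:2604.09116.

\bibitem[Lur18]{Lur18}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018, available from the author's website.

\bibitem[Sch13]{Sch13}
P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1.

\bibitem[Sch16]{Sch16}
P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties---corrigendum}, Forum Math. Pi \textbf{4} (2016), e6.

\end{thebibliography}

\end{document}
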